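\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{oss}[thm]{Remark}

\begin{document}


\title[Logarithmic singularities for the $n$-Liouville equation]{Logarithmic singularities for the $n$-Liouville equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Esposito's theorem that a finite mass solution of $-\Delta_n u=|x|^{n\alpha}e^u$ behaves like a multiple of $\log|x|$ at an isolated singularity. The expansion of $u$ follows from the Harnack inequality and the comparison principle alone. The expansion of $\nabla u$ requires in addition the interior $C^{1,\theta}$ estimate.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $n\geq 2$ and let $\Delta_n u=\operatorname{div}(|\nabla u|^{n-2}\nabla u)$ be the $n$-Laplacian in $\mathbb{R}^n$. Serrin's theory \cite{Ser1,Ser2} of isolated singularities for $-\Delta_n u=f$ requires $f\in L^p$ with $p>1$. For equations of Liouville type the natural hypothesis is only $f\in L^1$, and the better integrability has to be extracted from the equation.

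\medskip \noindent Given $\alpha\in\mathbb{R}$ and an open set $\Omega\subset\mathbb{R}^n$ containing the origin, consider
\begin{equation}\label{E}
-\Delta_n u=|x|^{n\alpha}e^u \ \hbox{ in } \Omega\setminus\{0\},\qquad \int_\Omega |x|^{n\alpha}e^u<+\infty .
\end{equation}
As in \cite{Esp2}, solutions belong to $C^{1,\eta}_{loc}(\Omega\setminus\{0\})$ and satisfy the equation weakly, with test functions in $C^1_0(\Omega\setminus\{0\})$. We write $B_r=B_r(0)$ and $\omega_n=|B_1|$. The purpose of this note is to give a simple proof of the following result of Esposito \cite[Theorem 1.1]{Esp2}.

\begin{thm}\label{main}
For every solution $u$ of \eqref{E} there is a number $\gamma>-n^n|\alpha+1|^{n-2}(\alpha+1)\omega_n$ such that
\begin{equation}\label{dirac}
-\Delta_n u=|x|^{n\alpha}e^u-\gamma\delta_0 \ \hbox{ in } \Omega .
\end{equation}
Moreover, with $\beta=\gamma(n\omega_n|\gamma|^{n-2})^{-\frac{1}{n-1}}$ (and $\beta=0$ if $\gamma=0$),
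\begin{equation}\label{bounded}
u-\beta\log|x|\in L^\infty_{loc}(\Omega)
\end{equation}
and
\begin{equation}\label{gradient}
\lim_{x\to0}\Big[|x|\nabla u(x)-\beta\frac{x}{|x|}\Big]=0 .
\end{equation}
\end{thm}

\noindent Through the Kelvin transform and the Pohozaev identity, Theorem \ref{main} yields the behavior at infinity and the quantization of the mass for entire solutions, see \cite{Esp2}. Our proof also shows that $u-\beta\log|x|$ has a limit at $0$, and it applies to a differential inequality (Remark \ref{rem}).

\medskip \noindent For $n=2$ one can use complex analysis \cite{ChWa}. For general $n$, the proof in \cite{Esp2} starts from the rough bound
\begin{equation}\label{rough0}
u\leq C-n(\alpha+1)\log|x|,
\end{equation}
derived from an exponential inequality of Brezis--Merle type \cite{AgPe,BrMe}. Next, $W^{1,q}$ estimates are obtained by $n$-harmonic replacement and the Kichenassamy--V\'eron theory \cite{KiVe} of singular $n$-harmonic functions. The difference between $u$ and such a function is then bounded by an approximation scheme, the uniqueness theorem of \cite{DHM} for measure data, a second exponential estimate and a Moser iteration. A Liouville theorem finally gives \eqref{gradient}. This method has recently been adapted to bounded coefficients in \cite[Lemma 2.1]{AHWZ}.

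\medskip \noindent The earlier work closest to ours is that of Ciraolo and Li \cite[Proposition 3.1]{CiLi} on the behavior at infinity of entire solutions, in an anisotropic setting; it was extended to singular weights by Xue and Zhu \cite{XuZh}. They also obtain the analogue of \eqref{rough0} from the Brezis--Merle inequality. They then prove a separate theorem of Serrin type \cite[Theorem 6.1]{CiLi}, which traps $u$ between two multiples of the logarithm. The sharp lower bound comes from a blow-down and a Liouville theorem, the sharp upper bound from a family of supersolutions, and the expansion of the gradient from a second blow-down. As in \cite{CiLi}, we define the slope by a lower limit and compare $u$ with a family of barriers. However, we need no exponential inequality, no preliminary two-sided bound and no Liouville theorem. Nor do we use any result on isolated singularities or on measure data.

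\medskip \noindent The argument runs as follows. By the Harnack inequality, a point where $|x|^{n(\alpha+1)}e^u\geq1$ has a definite amount of mass nearby, and this gives \eqref{rough0}. We then let $\beta$ be the logarithmic slope of the \emph{upper} envelope of $u$, allowing $\beta=+\infty$; in \cite{CiLi} the lower envelope is used. With this choice the Harnack inequality shows that, if $\beta$ is finite, $u\sim\beta\log|x|$ on a sequence of whole spheres. By comparison $u\geq\beta\log|x|-C$, and the finite mass forces the strict inequality $\beta>-n(\alpha+1)$, which is the crux of the theorem. Explicit radial barriers now give $u\leq b\log|x|+C$ for all $b<\beta$, with $C$ independent of $b$. This proves at once that $\beta$ is finite and that \eqref{bounded} holds. Lastly, the bounded remainder has finite $n$-energy, whence \eqref{gradient} and \eqref{dirac}.

\medskip \noindent The individual devices are known. The choice of the point in Proposition \ref{P1} is the usual one of blow-up analysis, see \cite{Sch} and the doubling lemma of \cite{PQS}. The use of an extremal ratio with the fundamental solution is classical for homogeneous equations, see \cite{GiSe,KiVe}. The rescaling and the cut-off in the last step are as in \cite{Esp2}, and the energy estimate there is in the spirit of the direct proof of the Liouville theorem in \cite{Esp1}.

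\medskip \noindent Section 2 states the three standard facts that we use and contains the whole proof.

\section{Proof of Theorem \ref{main}}
\noindent Set $A(p)=|p|^{n-2}p$, both for vectors and for real numbers $p$. The identity
$$2\langle A(p)-A(q),p-q\rangle=(|p|^{n-2}+|q|^{n-2})|p-q|^2+(|p|^{n-2}-|q|^{n-2})(|p|^2-|q|^2)$$
and the inequality $\max\{|p|,|q|\}\geq\frac12|p-q|$ give
\begin{equation}\label{mono}
\langle A(p)-A(q),p-q\rangle\geq2^{1-n}|p-q|^n,\qquad\hbox{hence}\qquad |p-q|\leq2|A(p)-A(q)|^{\frac1{n-1}}.
\end{equation}
Let $G\subset\mathbb{R}^n$ be a ball or an annulus and let $K\subset G$ be compact. Let $W,Z\in C^1(\overline G)$ have $\Delta_nW,\Delta_nZ\in L^\infty(G)$ in the weak sense. We use the following facts.
\begin{itemize}
\item \emph{Comparison principle.} If $-\Delta_nW\leq-\Delta_nZ$ in $G$ and $W\leq Z$ on $\partial G$, then $W\leq Z$ in $G$. (Test with $(W-Z)_+$ and use \eqref{mono}.)
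\item \emph{Harnack inequality} \cite[Theorems 6 and 7]{Ser1}. If $W\geq0$ in $G$, then
$$\max_KW\leq C(n,K,G)\Big(\min_KW+\|\Delta_nW\|_{L^\infty(G)}^{\frac1{n-1}}\Big).$$
\item \emph{Interior estimate} \cite{Dib,Tol}. If $|W|+|\Delta_nW|\leq\Lambda$ in $G$, then $\|W\|_{C^{1,\theta}(K)}\leq C$, where $\theta\in(0,1)$ and $C$ depend only on $n,\Lambda,K,G$.
\end{itemize}

\medskip \noindent Let $u$ be a solution of \eqref{E} and put
$$\kappa=n(\alpha+1),\qquad f=|x|^{n\alpha}e^u=|x|^{\kappa-n}e^u,\qquad B^*=\overline{B_1}\setminus\{0\},\qquad D=B_2\setminus\overline{B_{1/2}}.$$
The hypotheses and the conclusions of the theorem are invariant under $u\mapsto u(Rx)+\kappa\log R$, so we may assume $\overline{B_2}\subset\Omega$. We begin with the rough bound \eqref{rough0}.

\begin{pro}\label{P1}
The function $|x|^nf=|x|^\kappa e^u$ is bounded in $B^*$.
\end{pro}
\begin{proof}
Suppose that $|x_0|^nf(x_0)\geq1$ at some $x_0\in B^*$. Let $R=\frac12|x_0|$ and $d(x)=R-|x-x_0|$. Let $y$ be a maximum point of $d^nf$ in $\overline{B_R(x_0)}$, and set $\rho=\frac14f(y)^{-1/n}$. Since $d(y)^nf(y)\geq R^nf(x_0)\geq2^{-n}$, we have $\rho\leq\frac12d(y)$. Thus $B_\rho(y)\subset B_R(x_0)$ and $d\geq\frac12d(y)$ in $B_\rho(y)$. By the choice of $y$,
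\begin{equation}\label{doubling}
f\leq2^nf(y)\leq\rho^{-n}\qquad\hbox{in }B_\rho(y).
\end{equation}
In $B_R(x_0)$ the oscillation of $\log f-u=n\alpha\log|x|$ is at most $n|\alpha|\log3$. Hence, with $C_1=n\log2+n|\alpha|\log3$, it follows from \eqref{doubling} that $W(z)=u(y)+C_1-u(y+\rho z)$ satisfies
$$W\geq0\ \hbox{ and }\ |\Delta_nW|\leq1\ \hbox{ in }B_1,\qquad W(0)=C_1 .$$
By the Harnack inequality $W\leq C(n,\alpha)$ in $B_{1/2}$. Therefore $f\geq cf(y)$ in $B_{\rho/2}(y)$ with $c=c(n,\alpha)>0$, and
$$\int_{B_{2|x_0|}}f\geq cf(y)\,\omega_n\Big(\frac\rho2\Big)^n=8^{-n}c\,\omega_n .$$
As $f$ is integrable, this is impossible if $|x_0|$ is small. So $|x|^nf<1$ near $0$, and the claim follows by continuity.
\end{proof}

\medskip \noindent From now on $\beta$ denotes
$$\beta=\liminf_{x\to0}\frac{u(x)}{\log|x|}.$$
Since $\log|x|\to-\infty$, Proposition \ref{P1} gives $\beta\in[-\kappa,+\infty]$, and the definition gives
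\begin{equation}\label{below}
\lim_{x\to0}\,\big[u(x)-b\log|x|\big]=-\infty\qquad\hbox{for every real }b<\beta .
\end{equation}
The next step excludes the borderline value $\beta=-\kappa$.

\begin{pro}\label{P2}
We have $\beta>-\kappa$. If $\beta$ is finite, then for every $0<R\leq1$
\begin{equation}\label{lower}
u(x)\geq\min_{\partial B_R}u+\beta\log\frac{|x|}{R}\qquad\hbox{for }0<|x|\leq R.
\end{equation}
\end{pro}
\begin{proof}
We may assume that $\beta$ is finite. Choose $x_j\to0$ with $u(x_j)=(\beta+o(1))\log r_j$, where $r_j=|x_j|$, and let $M_j=\max_{y\in\overline D}u(r_jy)$. For each $b<\beta$, \eqref{below} shows that $u(x_j)\leq M_j\leq b\log r_j$ when $j$ is large. Hence $M_j=(\beta+o(1))\log r_j$ as well.

The functions $W_j(y)=M_j-u(r_jy)$ are nonnegative in $D$, and $\Delta_nW_j=r_j^nf(r_jy)$ is uniformly bounded there by Proposition \ref{P1}. The Harnack inequality yields
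$$\max_{\partial B_1}W_j\leq C\big(M_j-u(x_j)+1\big)=o(|\log r_j|).$$
Consequently
\begin{equation}\label{spheres}
u=(\beta+o(1))\log r_j\qquad\hbox{uniformly on }\partial B_{r_j}.
\end{equation}
Now fix $b>\beta$. The function $h=\min_{\partial B_R}u+b\log\frac{|x|}R$ is $n$-harmonic away from $0$. It lies below $u$ on $\partial B_R$ and, by \eqref{spheres}, on $\partial B_{r_j}$ for large $j$. Since $-\Delta_nu\geq0$, the comparison principle gives $h\leq u$ in $B_R\setminus B_{r_j}$. Letting $j\to\infty$ and then $b\downarrow\beta$, we obtain \eqref{lower}.

In particular $f\geq c|x|^{\kappa+\beta-n}$ in $B^*$ for some $c>0$. Since $f$ is integrable, $\kappa+\beta>0$.
\end{proof}

\medskip \noindent The strict inequality leaves room for barriers from above.

\begin{pro}\label{P3}
The number $\beta$ is finite, and $u\leq\beta\log|x|+C$ in $B^*$.
\end{pro}
\begin{proof}
Fix $0<\sigma<\kappa+\beta$. By \eqref{below} with $b=\sigma-\kappa$, there is $L>0$ such that $f\leq\sigma L|x|^{\sigma-n}$ in $B^*$. Since $A$ is a homeomorphism of $\mathbb{R}$, for each $b\in\mathbb{R}$ we can define a radial function $\psi_b\in C^1(B^*)$ by
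$$A\big(r\psi_b'(r)\big)=A(b)-Lr^\sigma,\qquad\psi_b(1)=0 .$$
Then $A(\nabla\psi_b)=(A(b)-L|x|^\sigma)\frac{x}{|x|^n}$, so that
$$-\Delta_n\psi_b=\sigma L|x|^{\sigma-n}\geq-\Delta_nu\qquad\hbox{in }B_1\setminus\{0\}.$$
By \eqref{mono} we have $|r\psi_b'(r)-b|\leq2(Lr^\sigma)^{\frac1{n-1}}$. Dividing by $r$ and integrating,
$$\big|\psi_b-b\log|x|\big|\leq C_0:=\frac{2(n-1)}{\sigma}L^{\frac1{n-1}}\qquad\hbox{in }B^*,$$
where $C_0$ does not depend on $b$.

Let $b<\beta$. By \eqref{below}, $u-\psi_b\to-\infty$ as $x\to0$. The comparison principle in $B_1\setminus\overline{B_\epsilon}$, for all small $\epsilon$, therefore gives
$$u\leq\psi_b+\max_{\partial B_1}u\leq b\log|x|+C_0+\max_{\partial B_1}u\qquad\hbox{in }B^*.$$
At a fixed point with $|x|=\frac12$ this inequality bounds $b$ from above, so $\beta<+\infty$. It remains to let $b\uparrow\beta$.
\end{proof}

\medskip \noindent Only the gradient and the equation across the origin are left.

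\begin{proof}[Proof (of Theorem \ref{main})]
Define $\gamma=n\omega_nA(\beta)$. This is the relation between $\beta$ and $\gamma$ in the statement. Since $A$ is increasing and $\beta>-\kappa$,
$$\gamma>-n\omega_nA(\kappa)=-n^n|\alpha+1|^{n-2}(\alpha+1)\omega_n .$$
By Propositions \ref{P2} and \ref{P3} the function $v=u-\beta\log|x|$ is bounded in $B^*$, which proves \eqref{bounded}.

For $0<r\leq\frac14$ let $v_r(y)=v(ry)$. The functions $u(ry)-\beta\log r=v_r(y)+\beta\log|y|$ are uniformly bounded in $B_4\setminus\overline{B_{1/4}}$, and so are their $n$-Laplacians by Proposition \ref{P1}. By the interior estimate,
\begin{equation}\label{compact}
\|v_r\|_{C^{1,\theta}(\overline D)}\leq C\qquad\hbox{for }0<r\leq\tfrac14 .
\end{equation}
In particular $|\nabla u|\leq C/|x|$ in $B^*$, and $u\in W^{1,q}_{loc}(\Omega)$ for $1\leq q<n$. In view of \eqref{mono}, the vector field
$$X=A(\nabla u)-A(\beta\nabla\log|x|)=A(\nabla u)-A(\beta)\frac{x}{|x|^n}$$
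satisfies
\begin{equation}\label{X}
-\operatorname{div}X=f\ \hbox{ and }\ \langle X,\nabla v\rangle\geq2^{1-n}|\nabla v|^n\ \hbox{ in }\Omega\setminus\{0\},\qquad|X|\leq C|x|^{1-n}\ \hbox{ in }B^*.
\end{equation}
Fix $\zeta\in C_0^\infty(B_1)$ with $0\leq\zeta\leq1$ and $\zeta=1$ in $B_{1/2}$, and let $\chi_\epsilon(x)=1-\zeta(x/\epsilon)$ for $0<\epsilon<\frac12$. By scaling,
\begin{equation}\label{cutoff}
\int|x|^{1-n}|\nabla\chi_\epsilon|=\int|x|^{1-n}|\nabla\zeta|<+\infty .
\end{equation}
Testing the equation in \eqref{X} with $\zeta\chi_\epsilon v$, we get
$$2^{1-n}\int\zeta\chi_\epsilon|\nabla v|^n\leq\|v\|_{L^\infty(B_1)}\int_{B_1}\Big(f+|X|\,|\nabla(\zeta\chi_\epsilon)|\Big)\leq C$$
with $C$ independent of $\epsilon$. Hence $\nabla v\in L^n(B_{1/2})$, and
$$\int_D|\nabla v_r|^n=\int_{B_{2r}\setminus B_{r/2}}|\nabla v|^n\to0\qquad\hbox{as }r\to0 .$$
The gradients $\nabla v_r$ are equicontinuous by \eqref{compact}, so they tend to $0$ uniformly on $\partial B_1$. This means that $|x||\nabla v(x)|\to0$ as $x\to0$, which is \eqref{gradient}.

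Finally, let $\varphi\in C_0^1(\Omega)$ and test the equation in \eqref{X} with $\chi_\epsilon\varphi$. By \eqref{gradient} we have $|X|=o(|x|^{1-n})$ as $x\to0$, so $\int\varphi\langle X,\nabla\chi_\epsilon\rangle\to0$ by \eqref{cutoff}. In the limit $\int_\Omega\langle X,\nabla\varphi\rangle=\int_\Omega f\varphi$. Integration in polar coordinates gives $\int_\Omega|x|^{-n}\langle x,\nabla\varphi\rangle=-n\omega_n\varphi(0)$, and we conclude that
$$\int_\Omega|\nabla u|^{n-2}\langle\nabla u,\nabla\varphi\rangle=\int_\Omega|x|^{n\alpha}e^u\varphi-\gamma\varphi(0).$$
This is \eqref{dirac}.
\end{proof}

\begin{oss}\label{rem}
{\rm (i) The function $v=u-\beta\log|x|$ extends continuously to $0$. Indeed, $\min_{\partial B_R}v$ is bounded and, by \eqref{lower}, monotone in $R$, while the oscillation of $v$ on $\partial B_R$ tends to $0$ with $R$ by \eqref{gradient}.

\noindent (ii) Propositions \ref{P1}--\ref{P3} use the equation only through $0\leq-\Delta_nu\leq Cf$, and the last step uses in addition only that $\Delta_nu$ is integrable in $\Omega\setminus\{0\}$. So Theorem \ref{main} also holds if $-\Delta_nu=V|x|^{n\alpha}e^u$ in $\Omega\setminus\{0\}$ with $0\leq V\in L^\infty(\Omega)$ and $\int_\Omega|x|^{n\alpha}e^u<+\infty$, with the factor $V$ inserted in \eqref{dirac}.}
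\end{oss}

\end{document}
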